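\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Prym}{Prym}

\newcommand{\BC}{\mathbb C}
\newcommand{\BD}{\mathbb D}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CG}{\mathcal G}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\CZ}{\mathcal Z}
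\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title{On the Non-degeneracy Conjecture of Xie and Yuan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $B$ be a smooth complex projective curve with function field $K$.
J.~Xie and X.~Yuan made the following conjecture in \cite[Conjecture 2.3]{XY1}.

\begin{conj}[Non-degeneracy Conjecture]\label{CONJ}
Let $X$ be a projective variety over $K$ that contains no rational curve,
smooth or singular, and let $\pi:\CX\to B$ be a model of $X$.
Let $D\subset B$ be an open disc and let $\omega$ be a strictly positive
$(1,1)$-form on a neighborhood of $\pi^{-1}(\ol D)$. If $x_n\in X(K)$ is a
sequence with $h_L(x_n)\to\infty$ for an ample line bundle $L$ on $X$, then
\begin{equation}\label{EPARTIAL}
h_{(D,\omega)}(x_n):=\int_D x_n^*\omega\longrightarrow\infty .
\end{equation}
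\end{conj}

\begin{rem}
Models are integral, flat and projective over $B$, and a form on a singular
space is locally the restriction of a smooth form on an ambient manifold.
A point of $X(K)$ is a section of $\pi$. Its Weil height $h_L$ is comparable
to the area of the section, and its \emph{partial height} \eqref{EPARTIAL} is
the area of the part lying over $D$. So the conjecture asserts that the area of
large sections cannot escape from $D$. Some hypothesis on $X$ is needed: the
points $(t/2)^n\in\BP^1(\BC(t))$ have bounded area over the unit disc
(cf.\ \cite[Example 2.4]{XY1}).
\end{rem}

Xie and Yuan showed that the conjecture implies the geometric Bombieri--Lang
conjecture for $X$ when the fibers over $\ol D$ are hyperbolic, and they proved
it when $X$ has a finite morphism to an abelian variety
\cite[Theorem 3.6]{XY1}. This was the first step in the proof of the geometric
Bombieri--Lang conjecture for such varieties, which was continued in
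\cite{XY2} and completed by G.~Gao \cite{G}. The recent survey \cite{X} gives
an account of this work and restates Conjecture \ref{CONJ}.

We will show that the conjecture is false. It fails for a finite
\emph{quotient} of an abelian variety, and it fails as badly as possible: all
but a bounded part of the area goes into a single fiber.

\begin{thm}\label{THM}
Let $K=\BC(t)$. There exist an abelian threefold $A$ over $K$ and a sequence of
points $x_n\in X(K)$ on its Kummer variety $X=A/\{\pm1\}$ with the following
properties.
\begin{enumerate}
\item $X_{\ol K}$ contains no rational curve.
\item For every ample line bundle $L$ on $X$ there is a constant $c>0$ such that
$c^{-1}n^2\le h_L(x_n)\le cn^2$ for all large $n$.
\item For every model $\pi:\CX\to\BP^1$ of $X$, every compact set
$\Lambda\subset\BP^1\setminus\{0\}$ and every real $(1,1)$-form $\omega$ on a
neighborhood of $\pi^{-1}(\Lambda)$,
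\begin{equation}\label{EBOUND}
\sup_n\Big|\int_\Lambda x_n^*\omega\Big|<\infty .
\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}
Let $B$ be any smooth complex projective curve, let $D\subset B$ be an open disc
with $\ol D\ne B$ and let $d\ge3$. Then Conjecture \ref{CONJ} fails for $D$ and
some normal projective variety of dimension $d$ over $\BC(B)$.
\end{cor}

\begin{proof}
By Riemann--Roch there is a nonconstant map $\varphi:B\to\BP^1$ with no zero on
$\ol D$. Pull back $X$, $\CX$ and $x_n$ by $\varphi$. The heights are multiplied
by $\deg\varphi$. Near the preimage of $\ol D$, any positive form on
$\CX\times_{\BP^1}B$ is dominated by a sum of K\"ahler forms pulled back from
$\CX$ and $B$. So the partial heights over $D$ are bounded, by \eqref{EBOUND}
with $\Lambda=\varphi(\ol D)$. For $d>3$, take the product with a constant
abelian variety and its zero section.
\end{proof}

\begin{rem}
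It does not help to restrict the conjecture to generic sequences, because we
can replace $X$ by a minimal closed subset containing infinitely many $x_n$.
On the other hand, our $X$ is not hyperbolic, and it is not smooth: it has $64$
terminal quotient singularities over $\ol K$. We make no claim about the
conjecture for smooth or for hyperbolic varieties.
\end{rem}

Here is the idea. The $K$-points of a Kummer variety come from the quadratic
twists of $A$ (see, e.g., \cite{HP}), and the theorem of Xie and Yuan applies
to one twist at a time. We twist by $t-s$ and let $s$ approach a place of bad
reduction. For our $A$, points on these twists are supplied by line bundles on a
family of K3 surfaces which acquires a node at $s=0$. Let $\delta$ be the
vanishing class and let $\gamma$ be a fixed integral class with nonzero period.
Solving one period equation, as in the standard proof of the density of
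Noether--Lefschetz loci \cite[\S5.3.4]{V}, we find that $n\delta+\gamma$ is
algebraic for some $s$ of size $n^{-2}$. The height is given by the
self-intersection of this class. The partial heights are controlled by a Chern
form representing it, and we will construct one that stays bounded away from
the node. The absence of rational curves comes from a theorem of Pirola.

\section{Reduction to a family of K3 surfaces}

Let $\CP$ be the affine space of pairs $(f,r)$ of polynomials in $x,y$ with
$\deg f\le3$ and $\deg r\le2$. We write $F$ and $R$ for the corresponding forms
of degrees $3$ and $2$ in $x,y,z$, and we put
\begin{equation}
C_t=\{F=tz^3\},\qquad Q=\{R=0\},\qquad \ell=\{z=0\}
\end{equation}
in $\BP^2$. Call $(f,r)$ \emph{regular} if $C_0$ and $Q$ are smooth and meet
transversely. In that case $\{F=0,\ w^2=R\}\subset\BP^3$ is a smooth curve of
genus $4$, and it is a double cover of $C_0$ branched at six points. Let $\iota$
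be the involution $w\mapsto-w$. The image of $1-\iota^*$ on the Jacobian is an
abelian threefold $\Prym(f,r)$, with a polarization of type $(1,1,2)$.

We need two known results.
\begin{itemize}
\item (Marcucci--Naranjo \cite{MN}.) The Prym map from the moduli space of
double covers of elliptic curves branched at six points to the moduli space of
abelian threefolds with a polarization of type $(1,1,2)$ is birational.
\item (Pirola \cite{P}.) The Kummer variety of a very general complex abelian
variety of dimension at least $3$ contains no rational curve.
\end{itemize}
The type of the polarization plays no role in the second statement, since an
isogeny induces a finite map of Kummer varieties. A double cover of an elliptic
curve branched at six points is given by a line bundle of degree $3$ and a
section of its square, that is, by a plane cubic and a conic. Hence the Kummer
variety of $\Prym(f,r)$ contains no rational curve for very general
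$(f,r)\in\CP$.

\begin{lem}\label{LEMPAIR}
There is a pair $(f,r)\in\CP$ with the following properties.
\begin{enumerate}
\item[(a)] $Q$ is smooth, and $\ell$ meets $C_0\cup Q$ in five distinct points.
\item[(b)] $C_0$ meets $Q$ transversely and has exactly one singular point $o$,
which is a node.
\item[(c)] For every $t\in\BC$, the curve $C_t$ is integral and meets $Q$
transversely at one point at least.
\item[(d)] Let $A=\Prym(f-t,r)$, an abelian threefold over $K=\BC(t)$. Then
$X=A/\{\pm1\}$ contains no rational curve over $\ol K$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition (a) is open, and it is unchanged when a constant is added to $f$.
Outside a subset of codimension two in $\CP$, a pair that satisfies (a) and is
not regular is of one of two types. Either the cubic has a single node and is
transverse to $Q$, or it is smooth and has a single simple tangency with $Q$.
For general $(f_1,r)$, the line $\{(f_1-t,r):t\in\BC\}$ misses this subset of
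codimension two, and this gives (c). A general cubic polynomial $f_1$ has a
critical value $t_1$, and $f=f_1-t_1$ then satisfies (b).

We may choose $(f_1,r)$ so that, in addition, its coefficients are algebraically
independent over $\BQ$ and the Kummer variety of $\Prym(f_1,r)$ contains no
rational curve. The coefficients of $(f-t,r)\in\CP(K)$ are also algebraically
independent over $\BQ$. Both $\BC$ and $\ol K$ are algebraically closed of the
cardinality of the continuum, so there is a field isomorphism $\BC\to\ol K$
taking $(f_1,r)$ to $(f-t,r)$. It carries one Kummer variety to the other, and
(d) follows.
\end{proof}

We fix such a pair. For $s\in\BC$ consider the curves
\begin{equation}
\Gamma=\{F=tz^3,\ w^2=R\},\qquad
\Gamma^s=\{F=tz^3,\ v^2=(t-s)R\}
\end{equation}
over $K$. We write $\iota$ also for the involution $v\mapsto -v$. Over the field
$K_s=K(\sqrt{t-s})$ we have the isomorphism $\psi_s:\Gamma\to\Gamma^s$ given by
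$v=\sqrt{t-s}\,w$.

\begin{lem}\label{LEMTWIST}
Let $M$ be a line bundle on $\Gamma^s$ defined over $K$. Then the class $P$ of
$\psi_s^*(M\otimes\iota^*M^{-1})$ lies in $A(K_s)$, and its image in $X$ is
$K$-rational.
\end{lem}

\begin{proof}
Every component of $\Pic(\Gamma_{\ol K})$ contains an $\iota$-invariant class,
namely a multiple of a ramification point. So $1-\iota^*$ maps all of
$\Pic(\Gamma_{\ol K})$ into $A$. Conjugation of $K_s$ over $K$ replaces $\psi_s$
by $\psi_s\circ\iota$, and therefore replaces $P$ by $-P$.
\end{proof}

The curve $\Gamma^s$ is the generic fiber of the function $t=f(x,y)$ on the
surface
\begin{equation}\label{EK3}
v^2=r(x,y)\,\big(f(x,y)-s\big).
\end{equation}
This is the double plane branched along the sextic $\ell+Q+C_s$. We put
\begin{equation}
s=-\tau^2
\end{equation}
and let $\tau$ vary in a small disc $\Delta$ centered at $0$. The three curves
$\ell$, $Q$ and $C_s$ cross at $2+3+6=11$ points, which depend holomorphically
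on $\tau$. Let $\CS\to\BP^2\times\Delta$ be the blowup of these $11$ sections,
and let $\CZ'\to\CS$ be the double cover branched along the proper transform of
the family of sextics. The fibers of $\CZ'\to\Delta$ are smooth projective K3
surfaces for $\tau\ne0$, and the central fiber has one node, lying over $o$.

By the Morse lemma, $f=u_1u_2$ in suitable holomorphic coordinates at $o$. With
$u_3=v/\sqrt r$, the threefold $\CZ'$ has the local equation
\begin{equation}\label{ENODE}
u_1u_2=(u_3-\tau)(u_3+\tau).
\end{equation}
Following Atiyah \cite{A}, let $\CZ\to\CZ'$ be the small resolution obtained by
closing up the graph of
\begin{equation}\label{ESMALL}
[u_1:u_3-\tau]=[u_3+\tau:u_2]\in\BP^1 .
\end{equation}
Then $\CZ\to\Delta$ is a smooth proper family of K3 surfaces $Z_\tau$. The
exceptional curve $E$ is a $(-2)$-curve in $Z_0$, and the covering involution
$\iota$ acts on $\CZ\setminus E$. The forms
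\begin{equation}
\Omega_\tau=\frac{dx\wedge dy}{v}
\end{equation}
generate $H^0(Z_\tau,\Omega^2)$ and depend holomorphically on $\tau\in\Delta$.

We identify all the groups $H^2(Z_\tau,\BZ)$ with one lattice $H$, and we let
$\delta\in H$ be the class of $E$. Since the punctured disc is connected, the
isometry $\iota^*$ of $H$ defined by $Z_\tau$ is the same for all $\tau\neq0$.

\begin{lem}\label{LEMPERIOD}
We have $\iota^*\delta=-\delta$, and there is a constant $a\ne0$ such that
\begin{equation}\label{EPERIOD}
\int_{Z_\tau}\delta\wedge\Omega_\tau=a\tau+O(\tau^2).
\end{equation}
\end{lem}

\begin{proof}
Consider the sphere
\[
S=\{u\in\BC^3:\ u_3\in\BR,\ u_2=-\ol{u}_1,\ |u_1|^2+u_3^2=1\}.
\]
For small $\tau\ne0$, the sphere $\tau S$ lies in $Z_\tau$ by \eqref{ENODE}. The
value of \eqref{ESMALL} at $\tau u$ does not depend on $\tau$, and as a function
of $u\in S$ it is a stereographic projection $S\to\BP^1$. So the spheres
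$\tau S$ form a continuous family in $\CZ$ whose member at $\tau=0$ is $E$.
Thus $\tau S$, suitably oriented, is Poincar\'e dual to $\delta$. The involution
$u_3\mapsto-u_3$ reverses its orientation, so $\iota^*\delta=-\delta$.

Near the node we have $\Omega_\tau=g(u_1,u_2)\,du_1\wedge du_2/u_3$, with $g$
holomorphic and $g(0)\ne0$. Therefore
\[
\int_{\tau S}\Omega_\tau
=\tau\int_S g(\tau u_1,\tau u_2)\,\frac{du_1\wedge du_2}{u_3}.
\]
On $S$, the form $du_1\wedge du_2/u_3$ is $\pm2i$ times the standard area form.
This proves \eqref{EPERIOD} with $a=\pm8\pi i\,g(0)$.
\end{proof}

Choose $\gamma\in H$ with $a_0=\int_{Z_0}\gamma\wedge\Omega_0\neq0$.

\begin{prop}\label{PROPNL}
For all large $n$ there is a point $\tau_n\ne0$, with $\tau_n=O(1/n)$, such that
$n\delta+\gamma$ is the first Chern class of a line bundle on $Z_{\tau_n}$.
\end{prop}

\begin{proof}
By \eqref{EPERIOD}, the holomorphic functions
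\[
\zeta\longmapsto\int_{Z_{\zeta/n}}(n\delta+\gamma)\wedge\Omega_{\zeta/n}
\]
converge to $a\zeta+a_0$, uniformly on compact subsets of $\BC$. By Hurwitz's
theorem they have zeros $\zeta_n\to-a_0/a\ne0$. Put $\tau_n=\zeta_n/n$. The
integral class $n\delta+\gamma$ is orthogonal to $\Omega_{\tau_n}$, so it has
type $(1,1)$, and the Lefschetz $(1,1)$ theorem applies.
\end{proof}

We discard finitely many $n$ and write $s_n=-\tau_n^2$ and $Z_n=Z_{\tau_n}$.
For the rest of the paper we are in the following situation.
\begin{itemize}
\item[{\bf A1.}] $M_n$ is a line bundle on the projective K3 surface $Z_n$ with
$c_1(M_n)=n\delta+\gamma$, and $L_n=M_n\otimes\iota^*M_n^{-1}$.
\item[{\bf A2.}] The sequence $n\tau_n$ is bounded.
\item[{\bf A3.}] $P_n\in A(K_{s_n})$ and $x_n\in X(K)$ are the points that Lemma
\ref{LEMTWIST} attaches to the restriction of $M_n$ to $\Gamma^{s_n}$.
\end{itemize}
Part (1) of Theorem \ref{THM} is Lemma \ref{LEMPAIR}(d). We will prove (2) and
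(3) for the points $x_n$.

\section{Proof of Theorem \ref{THM}}

\subsection{Heights}

Let $\hat h$ be the N\'eron--Tate height on $\Jac\Gamma$ associated with twice
the principal polarization, normalized relative to $K$. We use the
Faltings--Hriljac formula over function fields (see \cite{MB}). It says that if
$Y\to\BP^1$ is a smooth projective fibered surface, and a line bundle $\CL$ on
$Y$ has degree $0$ on every component of every fiber, then the corresponding
point on the Jacobian of the generic fiber has height $-\CL^2$.

\begin{prop}\label{PROPHEIGHT}
We have $\hat h(P_n)=8n^2+O(n)$.
\end{prop}

\begin{proof}
Let $Y\to Z_n$ be a sequence of blowups after which $f$ becomes a morphism to
$\BP^1$. Its generic fiber is $\Gamma^{s_n}$. A component of a fiber is either
contracted in $Z_n$, or is mapped onto an irreducible curve $V\subset Z_n$ whose
image in $\BP^2$ is a point, the line $\ell$, or a curve $C_t$.

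We claim that $\iota(V)=V$. If the image is a point, then $V$ is the irreducible
$(-2)$-curve over one of the $11$ nodes. If the image is $\ell$ or $C_{s_n}$,
then $V$ is a ramification curve. Over $C_t$ with $t\neq s_n$, the cover is
$v^2=(t-s_n)r$. By Lemma \ref{LEMPAIR}(a) and (c), the function $r$ has a simple
zero on the integral curve $C_t$, so this cover is irreducible. The claim
follows.

Consequently $L_n\cdot V=0$, and the formula applies to the pullback of $L_n$ to
$Y$. N\'eron--Tate heights are preserved by the isomorphism $\psi_{s_n}$. By
Lemma \ref{LEMPERIOD} and $\delta^2=-2$, we get
\begin{equation}
\hat h(P_n)=-L_n^2=-(2n\delta+\gamma-\iota^*\gamma)^2=8n^2+O(n).
\end{equation}
\end{proof}

An ample line bundle $L$ on $X$ pulls back to an ample line bundle on $A$. So
$h_L(x_n)$ and $\hat h(P_n)$ bound each other up to positive multiples and
additive constants. This proves (2).

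\subsection{Restriction to the smooth fibers}

Fix a Hermitian metric on $\CZ$. The estimate \eqref{EBOUND} rests on the next
lemma, which we prove in \S\ref{SSECMETRIC}.

\begin{lem}\label{LEMKEY}
Let $W\subset\CZ$ be a compact set disjoint from $E$. Then there are Hermitian
metrics on the line bundles $M_n$ whose Chern forms $\eta_n$ satisfy
\begin{equation}
\sup_n\ \sup_{W\cap Z_n}|\eta_n|<\infty .
\end{equation}
\end{lem}

Let $\Sigma\subset\BP^1$ be the finite set consisting of $\infty$ and the points
$t$ for which $(f-t,r)$ is not regular. Note that $0\in\Sigma$. Over
$\BP^1\setminus\Sigma$, the equations of $\Gamma$ define a smooth family $\CG$
of curves $\Gamma_t$. Let $\CJ$ be its relative Jacobian and let $\CA\subset\CJ$
be the abelian scheme extending $A$. Over a disc that avoids $\Sigma$ and $s_n$,
a choice of $\sqrt{t-s_n}$ makes $P_n$ a holomorphic section of $\CA$. The other
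choice gives $-P_n$.

\begin{prop}\label{PROPGOOD}
Let $D$ be a round disc with $\ol D\subset\BP^1\setminus\Sigma$. Then the
derivatives of the sections $P_n:D\to\CA$ are bounded on each compact subset of
$D$, uniformly for large $n$.
\end{prop}

\begin{proof}
Take a slightly larger concentric disc $D'$ with $\ol{D'}\cap\Sigma=\emptyset$,
and a disc $\Delta'\subset\Delta$ about $0$ so small that $t+\tau^2\ne0$ on
$D'\times\Delta'$. Fix a holomorphic square root of $t+\tau^2$ there. The
formula
\begin{equation}
(x,y,w,t;\tau)\longmapsto\big(x,y,v=\sqrt{t+\tau^2}\,w;\tau\big)
\end{equation}
defines a meromorphic map $j$ from $\CG_{D'}\times\Delta'$ to $\CZ$.

We claim that $j$ is holomorphic and misses $E$. For $t\in D'$ and
$\tau\in\Delta'$, the cubic $C_t$ misses $Q\cap\ell$ and $Q\cap C_{-\tau^2}$.
The ideal of each of the three remaining centers, the points of $C_0\cap\ell$,
is locally generated by $z$ and $F$. Its pullback to $\CG$ is $(z,tz^3)=(z)$,
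which is invertible. So the projection to $\BP^2\times\Delta$ lifts
holomorphically to $\CS$. Since $\CZ'\to\CS$ is finite and the source is smooth,
$j$ is holomorphic as a map to $\CZ'$. Finally, $o\notin C_t$ for $t\in D'$, and
the claim follows.

Let $j_n:\CG_{D'}\to Z_n$ be the restriction of $j$ to $\tau=\tau_n$. It
commutes with $\iota$. The line bundle $\CL_n=j_n^*L_n$ has degree $0$ on the
fibers, and its class on $\Gamma_t$ is $P_n(t)$. Apply Lemma \ref{LEMKEY} to the
image under $j$ of $\CG_{\ol D}\times\ol{\Delta''}$, where
$\Delta''\Subset\Delta'$ is a smaller disc about $0$. We obtain metrics on
$\CL_n$ whose Chern forms
\begin{equation}
\kappa_n=j_n^*\eta_n-\iota^*j_n^*\eta_n
\end{equation}
are bounded on $\CG_{\ol D}$, uniformly in $n$.

Next we bound the connection forms. Let $t_0$ be the center of $D$, and fix a
$C^\infty$ trivialization $\CG_{D'}\cong\Gamma_{t_0}\times D'$. For a unitary
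frame $e$ of $\CL_n$, write the Chern connection as
$\nabla e=-2\pi i\,\lambda\otimes e$. Then $\lambda$ is a real $1$-form with
$d\lambda=\kappa_n$. Such a frame exists on $\Gamma_{t_0}$, where the degree is
$0$. Changing it alters $\lambda$ by an arbitrary closed form with integral
periods. By the Hodge decomposition we may therefore arrange that
\[
\lambda|_{\Gamma_{t_0}}=d^*G\big(\kappa_n|_{\Gamma_{t_0}}\big)+\chi_n .
\]
Here $G$ is the Green operator of a fixed metric, and $\chi_n$ is a harmonic
form whose periods on a fixed basis of $H_1(\Gamma_{t_0},\BZ)$ lie in $[0,1)$.
The kernel of $d^*G$ is integrable, so these forms are uniformly bounded. Now
extend the frame by parallel transport along the radii of $D'$. The resulting
connection form $\lambda_n$ is the sum of the pullback of
$\lambda|_{\Gamma_{t_0}}$ and the image of $\kappa_n$ under the radial homotopy
operator of the Poincar\'e lemma. Hence $\lambda_n$ is bounded on $\CG_{\ol D}$,
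uniformly in $n$.

The holomorphic structure of $\CL_n|_{\Gamma_t}$ is
$\dbar-2\pi i\,\lambda_n^{0,1}$. Thus, up to a sign that depends only on
conventions, the Dolbeault class
\[
\xi_n(t)=\big[(\lambda_n|_{\Gamma_t})^{0,1}\big]
\in H^1(\Gamma_t,\CO)=\Lie\CJ_t
\]
satisfies $\exp\xi_n(t)=P_n(t)$. The section $\xi_n$ is continuous, $P_n$ is
holomorphic and $\exp$ is a local biholomorphism, so $\xi_n$ is holomorphic.
Pairing it with a frame of holomorphic $1$-forms on the fibers, we see that it
is bounded on $D$, uniformly in $n$. The proposition follows from Cauchy's
estimates.
\end{proof}

\subsection{The remaining fibers}

We now prove (3). Embed $\CX$ in a projective space $\BP^m$ and let $\omega_0$
be the Fubini--Study form. On $\pi^{-1}(\Lambda)$ the form $\omega$ lies between
two constant multiples of $\omega_0$, so we may take $\omega=\omega_0$.

Suppose that $\int_\Lambda x_n^*\omega_0\to\infty$ along a subsequence. Pass to
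a weak limit of the normalized measures $x_n^*\omega_0$ on $\Lambda$, and let
$b$ be a point of its support. Then $b\ne0$ and, along this subsequence,
\begin{equation}\label{EBLOW}
\int_U x_n^*\omega_0\longrightarrow\infty
\qquad\text{for every neighborhood $U$ of $b$.}
\end{equation}
We will contradict \eqref{EBLOW} by a maximum principle on the N\'eron model.

Put $t-b=\sigma^k$, or $1/t=\sigma^k$ if $b=\infty$, where $k$ is even and is
chosen so that $A$ has semi-abelian reduction at $\sigma=0$. Let $\CN$ be the
N\'eron model of $A$ over the $\sigma$-line, and let $\CN^0$ be its identity
component. Choose a closed disc $\BD=\{|\sigma|\le\rho\}$ whose image in $\BP^1$
meets $\Sigma$ at most in $b$. Since $b\ne0$ and $s_n\to0$, the extension
generated by $\sqrt{t-s_n}$ is unramified over $\BD$ for large $n$. N\'eron
models commute with \'etale base change \cite{BLR}, so a branch of $P_n$ is a
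holomorphic section of $\CN$ over a neighborhood of $\BD$. After passing to a
subsequence, all of these sections meet the same component of the fiber at
$\sigma=0$. Fix one of them, $P_{n_0}$. Then $P_n-P_{n_0}$ is a section of
$\CN^0$.

The map $\exp:\Lie\CN\to\CN^0$ is a surjective local biholomorphism, and it is a
covering map over $\BD\setminus\{0\}$. So $P_n-P_{n_0}$ has a lift near
$\sigma=0$, and this lift continues to a holomorphic section $\xi_n$ of the
vector bundle $\Lie\CN$ over all of $\BD$.

Over $\partial\BD$, we identify $\Lie\CN_\sigma$ with $H_1(\CN_\sigma,\BR)$.
Using a flat trivialization along the path $\sigma=\rho e^{i\vartheta}$, we
write $\xi_n$ as a path
\[
\nu_n:[0,2\pi]\to H_1(\CN_\rho,\BR),\qquad \nu_n(2\pi)=T\nu_n(0),
\]
where $T$ is the monodromy, with the appropriate orientation. By Proposition
\ref{PROPGOOD}, the derivatives of $P_n-P_{n_0}$ are uniformly bounded on
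$\partial\BD$. So $d\nu_n/d\vartheta$ is uniformly bounded, and in particular
\begin{equation}\label{EMONO}
(T-1)\,\nu_n(0)=O(1).
\end{equation}
Every element of $H_1(\CN^0_0,\BZ)\subset\Lie\CN_0$ extends to a holomorphic
section of $\ker(\exp)$ over $\BD$. Because the reduction is semi-abelian, these
sections form a lattice of full rank in $\ker(T-1)$ \cite{SGA}. By
\eqref{EMONO}, we can subtract one of them from $\xi_n$ so that $\nu_n(0)=O(1)$.
Then $\xi_n$ is uniformly bounded on $\partial\BD$, and hence on $\BD$ by the
maximum principle. By Montel's theorem, a subsequence of
$P_n=P_{n_0}+\exp\xi_n$ converges, uniformly near $\sigma=0$, to a holomorphic
section $P_\infty$ of $\CN$.

The map $A\to X$ induces a rational map $\CN\dashrightarrow\CX\subset\BP^m$,
which is a morphism outside finitely many fibers. Near the point $P_\infty(0)$
it is given by a vector $\Psi=(\Psi_0,\dots,\Psi_m)$ of holomorphic functions
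with no common zero outside the fiber $\sigma=0$. For small $\rho'>0$, the
vectors $\Psi\circ P_n$ converge to $\Psi\circ P_\infty$ uniformly on a
neighborhood of $\{|\sigma|\le\rho'\}$, and the limit does not vanish on the
circle $|\sigma|=\rho'$. Let $U$ be the image of $\{|\sigma|<\rho'\}$ in $\BP^1$
and let $dd^c=\frac{i}{2\pi}\partial\dbar$. By the Poincar\'e--Lelong and Stokes
formulas,
\begin{equation}
k\int_U x_n^*\omega_0
\le\int_{|\sigma|<\rho'}dd^c\log\|\Psi\circ P_n\|^2
=\int_{|\sigma|=\rho'}d^c\log\|\Psi\circ P_n\|^2 .
\end{equation}
The right-hand side converges as $n\to\infty$. This contradicts \eqref{EBLOW}
and proves (3), subject to Lemma \ref{LEMKEY}.

\subsection{Construction of the Chern forms}\label{SSECMETRIC}

The form $\eta_n$ will be a bounded correction of $n$ times a form supported
near $E$. The correction is bounded because $n\tau_n$ is.

\begin{proof}[Proof of Lemma \ref{LEMKEY}]
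Fix a $C^\infty$ trivialization $\CZ\cong Z_0\times\Delta$ that is the identity
on the central fiber. The surfaces $Z_\tau$ then become a smooth family of
complex structures $J_\tau$, with Hermitian metrics, on the manifold $Z_0$.
Since $W$ is compact and misses $E$, there is a neighborhood $U$ of $E$ in $Z_0$
such that $U\times\{\tau\}$ misses $W$ for all small $\tau$.

Give $\CO_{Z_0}(E)$ a metric for which the canonical section has norm $1$
outside a compact subset of $U$, and let $\alpha_E$ be its Chern form. This is a
closed real form supported in $U$. It represents $\delta$ and has type $(1,1)$
for $J_0$. Let $\beta$ be any closed real $2$-form representing $\gamma$, and
put
\begin{equation}
\theta_n=n\alpha_E+\beta .
\end{equation}
The $(0,2)$-part of $\alpha_E$ with respect to $J_\tau$ depends smoothly on
$\tau$ and vanishes at $\tau=0$. So it is $O(|\tau|)$ in every $C^l$ norm. Taking
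types with respect to $J_{\tau_n}$ and using A2, we obtain
\begin{equation}\label{E02}
\|\theta_n^{0,2}\|_{C^l}=O(n|\tau_n|+1)=O(1)\qquad\text{for every }l .
\end{equation}
By A1,
\[
\int_{Z_n}\theta_n^{0,2}\wedge\Omega_{\tau_n}
=\int_{Z_n}(n\delta+\gamma)\wedge\Omega_{\tau_n}=0 .
\]
Hence $\theta_n^{0,2}$ is $\dbar$-exact, by Serre duality. Let $G_\tau$ be the
Green operator of the $\dbar$-Laplacian on $(0,2)$-forms on $Z_\tau$, and put
\begin{equation}
\mu_n=\dbar^*G_{\tau_n}\theta_n^{0,2},\qquad\text{so that}\qquad
\dbar\mu_n=\theta_n^{0,2}.
\end{equation}
The eigenvalues of these Laplacians are continuous in $\tau$
\cite[Chapter 7]{K}, and the kernel has dimension $h^{0,2}=1$ for every $\tau$,
including $\tau=0$. So the first positive eigenvalue is bounded below near
$\tau=0$. The elliptic estimates are uniform in $\tau$ as well. Together with
\eqref{E02}, this gives $\|\mu_n\|_{C^1}=O(1)$.

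The form
\begin{equation}
\eta_n=\theta_n-d(\mu_n+\ol{\mu}_n)
\end{equation}
is real and closed, and its $(0,2)$-part vanishes. So it is a $(1,1)$-form on
$Z_n$ representing $c_1(M_n)$. By the $\partial\dbar$-lemma on the projective
surface $Z_n$, it is the Chern form of a Hermitian metric on $M_n$. Outside $U$
we have $\eta_n=\beta-d(\mu_n+\ol\mu_n)$, which is bounded independently of $n$.
This proves the lemma, and with it Theorem \ref{THM}.
\end{proof}

\begin{thebibliography}{XY2}

\bibitem[A]{A} M. F. Atiyah, On analytic surfaces with double points,
{\it Proc. Roy. Soc. London Ser. A\/} {\bf 247} (1958), 237--244.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud,
{\it N\'eron Models}, Springer-Verlag, 1990.

\bibitem[G]{G} G. Gao, A complete proof of the geometric Bombieri--Lang
conjecture for ramified covers of abelian varieties, arXiv:2511.17010.

\bibitem[HP]{HP} D. Holmes and R. Pannekoek, Distributions of rational points on
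Kummer varieties, arXiv:1211.4597.

\bibitem[K]{K} K. Kodaira, {\it Complex Manifolds and Deformation of Complex
Structures}, Springer-Verlag, 1986.

\bibitem[MB]{MB} L. Moret-Bailly, M\'etriques permises,
{\it Ast\'erisque\/} {\bf 127} (1985), 29--87.

\bibitem[MN]{MN} V. O. Marcucci and J. C. Naranjo, Prym varieties of double
coverings of elliptic curves, {\it Int. Math. Res. Not.\/} (2014);
arXiv:1111.3340.

\bibitem[P]{P} G. P. Pirola, Curves on generic Kummer varieties,
{\it Duke Math. J.\/} {\bf 59} (1989), 701--708.

\bibitem[SGA]{SGA} A. Grothendieck, Mod\`eles de N\'eron et monodromie,
Expos\'e IX in {\it SGA 7 I}, Lecture Notes in Math. {\bf 288},
Springer-Verlag, 1972.

\bibitem[V]{V} C. Voisin, {\it Hodge Theory and Complex Algebraic Geometry II},
Cambridge University Press, 2003.

\bibitem[X]{X} J. Xie, Recent progress on the geometric Bombieri--Lang
conjecture, arXiv:2607.02165.

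\bibitem[XY1]{XY1} J. Xie and X. Yuan, Partial heights, entire curves, and the
geometric Bombieri--Lang conjecture, arXiv:2305.14789.

\bibitem[XY2]{XY2} J. Xie and X. Yuan, The geometric Bombieri--Lang conjecture
for ramified covers of abelian varieties, arXiv:2308.08117.

\end{thebibliography}

\end{document}
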